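\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.0cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scp}[2]{\langle#1,#2\rangle}
\newcommand{\const}{\mathrm{const}}

\title[Crystalline elastic flow of closed and unbounded curves]{Crystalline elastic flow of closed and unbounded curves: global existence, exponential convergence and breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellettini, Kholmatov and Novaga proved that the crystalline elastic flow of a closed polygonal curve exists globally and converges. For an arbitrary crystalline anisotropy, we prove global existence for all admissible curves, closed or unbounded, together with a dichotomy: either the flow converges exponentially to a (possibly degenerate) stationary curve, or the diameter of the set formed by its vertices and the origin tends to infinity. The turning angles after the last restart decide which case occurs. We classify the stationary curves, and show that a closed curve of nonzero index becomes convex in finite time and converges to a multiply covered Wulff shape. We also prove or disprove each assertion in the two conjectures of those authors on unbounded curves. In particular, convergence to a translating solution fails: there are flows whose shape is periodic in time.
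\end{abstract}

\maketitle

\section{Introduction}

When the surface tension of a planar interface is crystalline, curvature-driven motions are naturally posed for polygonal curves whose sides move parallel to themselves, and they reduce to systems of ODEs (see e.g. \cite{GP}). This paper concerns the gradient flow, in this class of curves, of the elastic energy
$$
\cF_\alpha(\Gamma)=\int_\Gamma\big(1+\alpha(\kappa^\varphi_\Gamma)^2\big)\varphi^o(\nu_\Gamma)\,d\mathcal H^1,\qquad \alpha>0,
$$
where $\varphi$ is a crystalline anisotropy, $\varphi^o$ is its dual and $\kappa^\varphi_\Gamma$ is the crystalline curvature.

In the Euclidean case, the elastic flow of a closed curve exists for all times \cite{DKS} and converges to an elastica \cite{MP}. For a related straightening flow, closed curves with nonzero rotation number converge to circles \cite{Wen}. Curves of infinite length were studied in \cite{NO} and, by means of a renormalized length called direction energy, in \cite{MR}.

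The crystalline flow was introduced by Bellettini, Kholmatov and Novaga \cite{BKN}. For \emph{closed} curves they proved that it can be restarted whenever a segment disappears, and that it converges, with no rate, to a generalized stationary curve \cite[Theorems 4.2, 7.1, 7.3]{BKN}. They identified the limit of convex closed curves, and classified the stationary curves when the Wulff shape is a square. For unbounded curves they obtained the flow up to its first singular time, and proposed two conjectures. Conjecture 1 states that, at a finite maximal time, (a) the curve has a Kuratowski limit, (b) its segments remain in a bounded region, and (c) one of them vanishes. Conjecture 2 states that, as $t\to+\infty$,
\begin{itemize}
\item[(a)] all segments go to infinity if the two half-lines are not parallel;
\item[(b)] the curve approaches a translating solution, up to translations, if the half-lines have opposite normals;
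\item[(c)] the curve converges to a stationary curve if the half-lines have the same normal.
\end{itemize}
We are not aware of later progress on these questions.

Our main results remove the closedness assumption and make the convergence quantitative. Every admissible curve has a global flow with finitely many restarts (Theorem \ref{teo:global}). After the last restart, the flow converges exponentially if the curve is a staircase, a closed convex curve, or a \emph{wave}, i.e., a chain of convex and concave arcs all turning by the same angle in $(\pi,2\pi]$. In every other case the curve is unbounded and its farthest vertex goes to infinity (Theorem \ref{teo:long}). The possible limits are explicit for every anisotropy (Theorem \ref{teo:stat}). In particular, a closed curve of nonzero index is convex after an explicitly bounded time, and tends to a multiply covered Wulff shape (Corollary \ref{cor:closed}). The proof uses the convexity of the energy among parallel curves, which is implicit in \cite[Proposition 6.3]{BKN}, in place of Lojasiewicz's theorem.

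As for the conjectures, assertions 1(a) and 1(c) are true (Theorem \ref{teo:max}), while 1(b) is false (Example \ref{ex:bump}). Assertion 2(a) already conflicts with \cite[Example 5.3]{BKN}, and it fails even for flows whose vertices do not stay bounded (Example \ref{ex:partial}). Assertion 2(c) is false as stated (Example \ref{ex:degenerate}), but it holds for convex curves, whose loops separate like $t^{1/3}$ (Theorem \ref{teo:loops}), and a weak form of it holds in general (Proposition \ref{prop:sub}). Assertion 2(b) cannot be repaired by allowing degenerate limits: for a pentagonal Wulff shape we construct translating \emph{breathers}, whose shape oscillates periodically (Theorem \ref{teo:breather}). Expanding breathers of the curve shortening flow were obtained in \cite{Topping} by a scaling argument; ours come from a Hopf bifurcation.

Section \ref{sec:not} fixes the notation, and Section \ref{sec:exist} deals with global existence. Stationary curves are classified in Section \ref{sec:stat}, and the long-time behaviour is studied in Section \ref{sec:long}. Section \ref{sec:ex} contains the counterexamples, and Section \ref{sec:final} indicates what remains open.

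\section{Notation and main definitions}\label{sec:not}

\subsection{Admissible curves}
As in \cite{BKN}, the Wulff shape $W=\{\varphi\le1\}$ is any convex polygon with the origin in its interior, and $\varphi^o$ is its support function. Curves are oriented and may intersect themselves. Their convergence is understood in the Kuratowski sense.

A polygonal curve consists of consecutive segments $S_1,\dots,S_n$ of lengths $L_i>0$. Either it is closed, and indices are taken modulo $n$, or it is unbounded, and it begins and ends with half-lines $S_0$ and $S_{n+1}$. We write $\tau_i$ for the unit tangent of $S_i$, $\nu_i$ for the counterclockwise rotation of $\tau_i$ by $\pi/2$, and $P_i$ for the vertex joining $S_i$ to $S_{i+1}$. The line containing $S_i$ is $\{x:\scp{x}{\nu_i}=p_i\}$.

The curve is \emph{admissible} if each $\nu_i$ is the outer normal of a facet $F_i$ of $W$, and $F_i$, $F_{i+1}$ are distinct facets with a common vertex $N_i$. A straight line whose normal is that of a facet is also admissible, and does not move. The \emph{type} of a curve is the list of its normals. Let $\psi_i\in(-\pi,\pi)\setminus\{0\}$ be the clockwise turning angle from $S_{i-1}$ to $S_i$ (so $\psi_i=\theta_i-\pi$ in the notation of \cite{BKN}), and let $\omega=\sum\psi_i$ be the \emph{total turning}. The index of a closed curve is $\omega/2\pi$.

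The transition number $c_i$ is $1$ or $-1$ if $\psi_i,\psi_{i+1}$ are both positive or both negative, respectively, and in this case we call $S_i$ \emph{curved}. Otherwise $c_i=0$ and we call the segment $S_i$ an \emph{inflection}; then $\psi_{i+1}=-\psi_i$, $\nu_{i-1}=\nu_{i+1}$ and $N_{i-1}=N_i$. Half-lines have $c_i=0$, but are not counted as segments. A curve without inflections is \emph{convex}. We set
$$
\sigma_i=\varphi^o(\nu_i),\qquad f_i=\mathcal H^1(F_i),\qquad a_i=\alpha c_i^2f_i^2\sigma_i,\qquad \mu_i=\frac{a_i}{L_i^2},\qquad g_i=\sigma_i-\mu_i,
$$
with $\mu_i=a_i/L_i=0$ whenever $c_i=0$. The crystalline curvature of $S_i$ is $c_if_i/L_i$.

\subsection{The evolution equation}
Given numbers $u=(u_i)$, let $Y_i[u]\in\R^2$ be defined by $\scp{Y_i[u]}{\nu_i}=u_i$ and $\scp{Y_i[u]}{\nu_{i+1}}=u_{i+1}$. Then
\begin{equation}\label{M}
Y_i[u]-Y_{i-1}[u]=(Mu)_i\,\tau_i,\qquad (Mu)_i:=\frac{u_{i-1}}{\sin\psi_i}-(\cot\psi_i+\cot\psi_{i+1})u_i+\frac{u_{i+1}}{\sin\psi_{i+1}},
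\end{equation}
for $1\le i\le n$. Since $Y_i[p]=P_i$ and $Y_i[\sigma]=N_i$, we have $L_i=(Mp)_i$ and $c_if_i=(M\sigma)_i$. The \emph{crystalline elastic flow} \cite[Definition 3.2]{BKN} keeps the type and the lines containing the half-lines fixed, and solves
\begin{equation}\label{flow}
L_ip_i'=-\sigma_i(Mg)_i=\sigma_i\big(-c_if_i+(M\mu)_i\big),\qquad i=1,\dots,n.
\end{equation}
This system is analytic on the open set $\{L_1,\dots,L_n>0\}$, so it has a unique maximal solution. If $S_i$ is an inflection, then
\begin{equation}\label{infl}
L_i=\frac{p_{i-1}-p_{i+1}}{\sin\psi_i},\qquad L_ip_i'=\sigma_i\,\frac{\mu_{i-1}-\mu_{i+1}}{\sin\psi_i}.
\end{equation}
The points $Q_i:=Y_i[g]$ play the role of the internal force of a classical elastica. They satisfy
\begin{equation}\label{Q}
Q_i-Q_{i-1}=(Mg)_i\tau_i,\qquad \scp{Q_{i-1}}{\nu_i}=\scp{Q_i}{\nu_i}=g_i.
\end{equation}

\subsection{Energy identities}
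Let $\cL=\sum_{i=1}^nL_i$ and
\begin{equation}\label{E}
B=\sum_{i=1}^n\frac{a_i}{L_i},\qquad E=B+\sum_{i=1}^n\sigma_iL_i+\sigma_0\scp{P_0}{\tau_0}-\sigma_{n+1}\scp{P_n}{\tau_{n+1}}.
\end{equation}
For closed curves the last two terms are omitted, so that $E=\cF_\alpha$. The coefficients in \eqref{M} are symmetric, whence $\partial E/\partial p_i=(Mg)_i$. Along the flow,
\begin{equation}\label{D}
-E'=D:=\sum_{i=1}^n\frac{L_i|p_i'|^2}{\sigma_i}=\sum_{i=1}^n\frac{\sigma_i(Mg)_i^2}{L_i},\qquad\text{and}\qquad |Q_j-Q_k|\le C_\varphi\sqrt{D\cL}.
\end{equation}
Moreover $E-B=\const+\sum c_if_ip_i$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{B}
|B'+D|\le\sqrt{BD/\alpha}\le D+\frac{B}{4\alpha}.
\end{equation}
Finally, given $Q\in\R^2$, put $b_i=\sigma_i-\scp{Q}{\nu_i}$. If the curve is closed, or if $b_0=b_{n+1}=0$, then
\begin{equation}\label{EQ}
E=\const+\sum_{i=1}^n\Big(b_iL_i+\frac{a_i}{L_i}\Big).
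\end{equation}
Indeed $Mb=M\sigma$ by \eqref{M}, so the two sides have the same gradient in $p$. For $Q\in F_0$, this is a crystalline counterpart of the direction energy of \cite{MR}.

The letters $c,C$ denote positive constants independent of time, and $X\asymp Y$ means $cY\le X\le CY$.

\section{Behaviour at the maximal time and global existence}\label{sec:exist}

\begin{theorem}[Maximal time]\label{teo:max}
Let $\{\Gamma(t)\}_{t\in[0,T)}$ be a maximal solution of \eqref{flow}, closed or unbounded, with $T<+\infty$. As $t\nearrow T$:
\begin{itemize}
\item[(a)] the lengths of the curved segments stay away from $0$, and the length of some inflection tends to $0$;
\item[(b)] $\Gamma(t)$ converges to an admissible curve $\Gamma(T)$ with fewer segments and the same total turning;
\item[(c)] in the closed case, $\cF_\alpha(\Gamma(T))\le\lim\cF_\alpha(\Gamma(t))$.
\end{itemize}
\end{theorem}

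The construction of the limit follows the closed case in \cite[Theorem 4.1]{BKN}. The new difficulty is that $E$ need not be bounded below and that vertices may escape to infinity.

\begin{proof}
Let $J$ be the set of indices $i$ such that $p_i$ has a finite limit at $T$. It contains the indices of the half-lines.

\smallskip
{\it Step 1: curved segments.} By \eqref{B}, $B(t)\le B(0)e^{t/(4\alpha)}$. Hence the curved segments have lengths bounded below, and $g$ is bounded. By \eqref{flow}, $p_i'$ is bounded whenever $L_i$ is bounded below. In particular, $J$ contains the indices of all curved segments.

\smallskip
{\it Step 2: inflections.} Let $S_i$ and $S_{i+1}$ both be inflections, and put $s=\sin\psi_{i+1}$. As $\mu_{i+1}=0$, \eqref{infl} shows that $p_i/s$ is nonincreasing, and that $p_i/s>p_{i+2}/s$ because $L_{i+1}>0$. The function $p_{i+2}/s$ is bounded below: either $i+2\in J$ by Step 1, or $S_{i+2}$ is an inflection, and then $p_{i+2}/s$ is nondecreasing by \eqref{infl}. Thus $i\in J$. Symmetrically, $i+1\in J$.

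Consequently, if $i\notin J$, then $S_i$ is an inflection and $i\pm1\in J$. By \eqref{infl} $L_i$ has a limit, which must be $0$ by Step 1. If instead $J$ contains all indices, then all lengths converge, and by maximality one limit is $0$. This proves (a).

\smallskip
{\it Step 3: the limit curve.} Cut $\Gamma(t)$ at the vertices $P_i$ with $i,i+1\in J$; these vertices converge. In the closed case there is such a vertex. Otherwise all segments with index in $J$ would have the same tangent and the others would vanish, contradicting $\sum L_i\tau_i=0$, since a closed curve has a curved segment.

Each piece has the form $S_j\cup\dots\cup S_k$, where $j,j+2,\dots,k\in J$ and the other indices are not in $J$. By Step 2 and \eqref{infl}, $S_j,S_{j+2},\dots,S_k$ have the same tangent, their lines have a common limit, and the segments between them vanish. So the piece converges to the portion of the limit line between the limits of its ends, which may be at infinity. If this portion is a point, the piece consists only of inflections, and we discard it. The limits of the other pieces form a polygonal curve, which is the limit of $\Gamma(t)$.

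The point $N_i$ does not change across an inflection. Hence the facets of two consecutive surviving pieces share a vertex, and the discarded segments between them alternate between the two facets at that vertex. The facets of the two pieces are therefore equal or adjacent, and the turning angles between the pieces add up to the turning angle between their limits. Inside a piece the turning angles cancel. Merging consecutive limits with the same facet, we obtain (b).

In the closed case, the anisotropic length passes to the limit. If a segment of $\Gamma(T)$ is curved, then $N_i$ changes along the corresponding portion of $\Gamma(t)$. This portion thus contains a curved segment with the same normal, which in the limit is not longer. This gives (c).
\end{proof}

Restarting from $\Gamma(T)$, with the parametrization just described, and arguing by induction on $n$, we obtain the following.

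\begin{theorem}[Global existence]\label{teo:global}
Every admissible curve $\Gamma^0$ with $n$ segments, closed or unbounded, generates a unique crystalline elastic flow $\{\Gamma(t)\}_{t\ge0}$, with at most $n$ restarts. The flow is Kuratowski continuous and preserves the total turning.
\end{theorem}

We denote by $T_*$ the last restart time, with $T_*=0$ if there is none. The \emph{final type} is the type of $\Gamma(t)$ for $t\ge T_*$.

\section{Stationary solutions}\label{sec:stat}

A \emph{generalized curve} of a given type is defined by allowing inflections to have length zero. It is \emph{stationary} if $(Mg)_i=0$ for all $1\le i\le n$. When all lengths are positive, this is \cite[Definition 6.1]{BKN}.

\begin{definition}[Staircases and waves]
An \emph{arc} is a portion $S_j\cup\dots\cup S_k$, $j<k$, with $c_j=c_k=0$ and $c_i\ne0$ for $j<i<k$. Its \emph{amplitude} is $|\psi_{j+1}+\dots+\psi_k|$. A curve is a \emph{staircase} if all $c_i$ vanish. It is a \emph{wave} if it is a union of arcs having the same amplitude $\Theta\in(\pi,2\pi]$.
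\end{definition}

Consecutive arcs turn in opposite directions. Hence a closed wave has $\omega=0$, and an unbounded wave has $\omega\in\{0,\pm\Theta\}$. A staircase is unbounded and has $|\omega|<\pi$.

We call a type \emph{balanced} if there is $Q\in\R^2$ such that
\begin{equation}\label{bal}
b_i=0\ \text{ whenever } c_i=0 \text{ (half-lines included)},\qquad b_i>0\ \text{ whenever } c_i\neq0.
\end{equation}

\begin{proposition}\label{prop:bal}
The balanced types are exactly the staircases, the closed convex curves and the waves. All arcs of a wave join the same facets $F',F''$. If $\Theta<2\pi$, then \eqref{bal} holds exactly when $Q$ is the intersection of the lines containing $F'$ and $F''$. If $\Theta=2\pi$, it holds exactly when $Q$ is in the relative interior of $F'=F''$.
\end{proposition}

\begin{proof}
The function $b(\nu)=\varphi^o(\nu)-\scp{Q}{\nu}$ is the support function of $W-Q$. Suppose that it vanishes at two distinct facet normals $\nu',\nu''$. These are not opposite, since $W$ has positive width. The polygon $W-Q$ lies in the wedge $\{\scp{x}{\nu'}\le0,\ \scp{x}{\nu''}\le0\}$ and has a facet on each edge of it. Therefore
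\begin{equation}\label{cone}
b(\nu)\le0\quad\text{if and only if $\nu$ lies in the convex cone spanned by $\nu'$ and $\nu''$.}
\end{equation}

Let \eqref{bal} hold, and assume that the curve is not closed and convex, so that it is a union of arcs. An arc starts at a facet normal where $b=0$, runs through consecutive facet normals, and stops at the first one where $b=0$ again. The next arc retraces the same normals backwards. So all arcs have the same amplitude $\Theta\le2\pi$, and $\Theta\ne\pi$. If $\Theta<\pi$, then by \eqref{cone} the arcs contain no curved segment, and the curve is a staircase. Otherwise it is a wave.

Conversely, take $Q=0$ for a closed convex curve, and the common value of the $N_i$ for a staircase (any point of its facet for a line). The arcs of a wave retrace each other. If $\Theta<2\pi$, their intermediate normals lie outside the cone in \eqref{cone}. If $\Theta=2\pi$, \eqref{bal} says that $Q$ lies on the line of $F'$ and strictly inside all the other half-planes defining $W$.
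\end{proof}

\begin{theorem}[Classification of stationary curves]\label{teo:stat}
For any crystalline anisotropy, a generalized curve is stationary if and only if it is one of the following:
\begin{itemize}
\item[(a)] a staircase;
\item[(b)] a closed convex curve of index $m\neq0$ covering $|m|$ times a translate of $\operatorname{sign}(m)\sqrt\alpha\,\partial W$;
\item[(c)] a wave whose curved segments have lengths
\begin{equation}\label{len}
L_i=f_i\sqrt{\frac{\alpha\sigma_i}{\sigma_i-\scp{Q}{\nu_i}}},
\end{equation}
with $Q$ as in Proposition \ref{prop:bal}. The lengths of the inflections are arbitrary, subject to $\sum L_i\tau_i=0$ if the curve is closed.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{Q}, stationarity means that all $Q_i$ equal one point $Q$, that is, $\mu_i=b_i$ for all $i$. This amounts to \eqref{bal} and \eqref{len}. By Proposition \ref{prop:bal}, it remains to show that $Q=0$ for a stationary closed convex curve. In that case $\sum L_i\nu_i=\sum f_i\nu_i=0$, so
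$$
\sum_i(L_i-\sqrt\alpha f_i)\scp{Q}{\nu_i}=0.
$$
By \eqref{len}, each term is positive unless $\scp{Q}{\nu_i}=0$. Hence $Q=0$ and $L_i=\sqrt\alpha f_i$, which gives $P_i=\const+\operatorname{sign}(m)\sqrt\alpha N_i$.
\end{proof}

\section{Long-time behaviour}\label{sec:long}

\subsection{Convergence or escape}

\begin{theorem}[Long-time behaviour]\label{teo:long}
Let $\varphi$ be a crystalline anisotropy, and let $\{\Gamma(t)\}_{t\ge0}$ be the flow of any admissible curve.
\begin{itemize}
\item[(a)] If the final type is a staircase, a closed convex curve or a wave, there is a stationary generalized curve of that type, with vertices $P_i^\infty$, such that
$$
\max_i|P_i(t)-P_i^\infty|\le Ce^{-ct}\qquad\text{for } t\ge T_*.
$$
\item[(b)] Otherwise the curve is unbounded, and $\max_i|P_i(t)|\to+\infty$ as $t\to+\infty$.
\end{itemize}
\end{theorem}

No rate faster than exponential holds in general, as is shown by Wulff shapes, whose radius solves $R'=-1/R+\alpha/R^3$ \cite[Example 5.1]{BKN}.

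\begin{proof}
We may assume $T_*=0$. Staircases do not move, so we exclude them.

\smallskip
{\it Step 1: a gradient inequality in case (a).} Choose $Q$ as in \eqref{bal}, and let $\ell$ be the vector of the lengths of the curved segments. By \eqref{EQ},
$$
E=\const+G(\ell),\qquad G(\ell)=\sum_{c_i\ne0}\Big(b_i\ell_i+\frac{a_i}{\ell_i}\Big),\qquad a_i,b_i>0.
$$
We have $\ell=\ell^0+\Lambda p$ with $\Lambda$ linear in $p=(p_1,\dots,p_n)$. Let $V$ be the range of $\Lambda$, and $\Pi$ the orthogonal projection onto $V$. The set $K$ of points of $\ell^0+V$ with positive entries and $G\le G(\ell(0))$ is compact and convex, and it contains $\ell(t)$. On $K$, the Hessian of $G$ is bounded and uniformly positive definite. Let $\ell^*$ minimize $G$ on $K$, so that $\Pi\nabla G(\ell^*)=0$. Since $Mg=\Lambda^T\nabla G$, and $\Lambda^T$ is injective on $V$ and vanishes on $V^\perp$,
\begin{equation}\label{PL}
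\eps:=G(\ell)-G(\ell^*)\asymp|\ell-\ell^*|^2\asymp|\Pi\nabla G(\ell)|^2\asymp|Mg|^2\qquad\text{on }K.
\end{equation}

{\it Step 2: exponential convergence.} We may assume $\eps>0$ for all times, since otherwise the flow is stationary. By \eqref{flow} and \eqref{PL}, $|p_i'|\le C\sqrt\eps$ whenever $L_i$ is bounded below, in particular for curved segments. Both neighbours of an inflection of a wave are curved, so by \eqref{infl} its length satisfies $|L_i'|\le C\sqrt\eps$. Thus $\cL\le Cy$, where $y(t)=1+\int_0^t\sqrt\eps$. Now \eqref{D} and \eqref{PL} give $\eps'\le-c\eps/y$, that is,
$$
\Big(\sqrt\eps+\frac c2\log y\Big)'\le0.
$$
Hence $y$ is bounded, and $\eps$ decays exponentially. It follows that all lengths converge exponentially, and so does $p_i$ whenever $L_i$ is bounded below.

There are two consecutive indices, each belonging to a half-line or to a segment of length bounded below. For unbounded curves, take $0$ and $1$. For closed curves, this is clear unless curved segments and inflections alternate. In that case all curved segments have the same tangent, so $\sum L_i\tau_i=0$ prevents the inflections from all vanishing. Thus one vertex converges exponentially, and then all of them do. The limit is stationary because $Mg\to0$.

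\smallskip
{\it Step 3: dissipation in case (b).} We claim that for every $R$ there is $c_R>0$ such that
\begin{equation}\label{gap}
D\ge c_R\qquad\text{whenever}\qquad B+\cL\le R.
\end{equation}
Otherwise $D\to0$ along a sequence of curves of this type with $B+\cL\le R$. The curved segments have lengths bounded above and below. By \eqref{D}, along a subsequence all $Q_i$ converge to the same point $Q$. Then $b_i=\lim\mu_i$ satisfies \eqref{bal}, contradicting Proposition \ref{prop:bal}.

For a closed curve $B+\cL\le CE(0)$, so \eqref{gap} would give $E\to-\infty$, which is impossible. Hence the curve is unbounded.

\smallskip
{\it Step 4: escape.} Suppose that the vertices are bounded along a sequence $t_k\to+\infty$. By \eqref{E} and the monotonicity of $E$, the energy is bounded, $\int_0^\infty D<+\infty$, and $B(t_k)\le C$. By \eqref{B}, $B'\ge-2D-B/(4\alpha)$. Hence $B\le C$ on $I_k=[t_k-1,t_k]$, uniformly in $k$.

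If $S_1$ is curved, it follows that $p_1'$, and therefore $P_0$, is bounded on $I_k$. If $S_1$ is an inflection, then \eqref{infl} gives
$$
\scp{P_0}{\tau_0}'=\frac{p_1'}{\sin\psi_1}=-\frac{\sigma_1\mu_2}{L_1\sin^2\psi_1}\le0.
$$
In both cases $\scp{P_0}{\tau_0}\ge-C$ on $I_k$. In the same way $\scp{P_n}{\tau_{n+1}}\le C$ on $I_k$. Then \eqref{E} bounds $\cL$ on $I_k$, and \eqref{gap} gives $\int_{I_k}D\ge c>0$ for all $k$, a contradiction.
\end{proof}

\begin{corollary}[Closed curves]\label{cor:closed}
Let $\Gamma^0$ be closed, with index $m$. If $m=0$, the flow converges exponentially to a closed stationary generalized wave. If $m\ne0$, then $\Gamma(t)$ is convex for $t\ge T_*$, where
$$
T_*\le C_\varphi\,\alpha^{-2}\cF_\alpha(\Gamma^0)^6,
$$
and it converges exponentially to the $|m|$-fold cover of a translate of $\operatorname{sign}(m)\sqrt\alpha\,\partial W$.
\end{corollary}

\begin{proof}
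In view of Theorems \ref{teo:global}, \ref{teo:stat} and \ref{teo:long}, only the bound on $T_*$ needs a proof. For $t<T_*$ there is an inflection $S_i$, since convex curves are never restarted. As $m\neq0$, the normal winds around $W$ and passes through every facet normal, so some curved segment $S_j$ has $\nu_j=\nu_i$. By \eqref{Q} and \eqref{D}, with constants depending only on $\varphi$,
$$
c\,\alpha E^{-2}\le\mu_j=\scp{Q_i-Q_j}{\nu_i}\le C\sqrt{DE}.
$$
Thus $(E^6)'\le-c\alpha^2$ between restarts, and $E$ does not increase at a restart by Theorem \ref{teo:max}(c).
\end{proof}

\begin{corollary}[Unbounded curves]\label{cor:unb}
Let $\Gamma^0$ be unbounded. If $|\omega|=\pi$ or $|\omega|>2\pi$, then case (b) of Theorem \ref{teo:long} occurs. If $\Gamma^0$ is convex and has at least one segment, then case (a) occurs if and only if $\pi<|\omega|\le2\pi$.
\end{corollary}

\begin{proof}
The total turning is preserved, and a convex curve keeps its type.
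\end{proof}

\subsection{Half-lines with the same normal}
Assume now $\nu_0=\nu_{n+1}$, and call $S_i$ \emph{horizontal} if $\nu_i=\nu_0$. Fix $Q$ in the relative interior of $F_0$. Then $b_i=0$ if $S_i$ is horizontal, and $b_i>0$ otherwise. By \eqref{EQ}, for $t\ge T_*$ the non-horizontal lengths are bounded above, the lengths of the curved segments are bounded below, and $\int_{T_*}^\infty D<+\infty$. In particular, $\Gamma(t)$ stays in a fixed horizontal strip.

\begin{proposition}\label{prop:sub}
There is a set $\mathcal T\subset[0,+\infty)$ of finite measure such that, if $t_k\to+\infty$ and $t_k\notin\mathcal T$, then a subsequence of $\Gamma(t_k)$ converges to a stationary generalized curve.
\end{proposition}

\begin{proof}
Since $D$ is integrable, we can choose $\mathcal T$ so that $D(t)\to0$ as $t\to+\infty$ outside $\mathcal T$. Along a subsequence, each $L_i(t_k)$ converges in $[0,+\infty]$, and each vertex converges or goes to infinity. The segments with diverging length are horizontal and have tangent $\tau_0$. They split the other segments into groups of bounded length whose mutual distances diverge. So at most one group stays bounded.

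If none does, the limit is a line. Otherwise the limit is a generalized curve, formed by that group and two half-lines. On a segment that becomes a half-line we have $\mu_i\to0$, while on the group $(Mg)_i^2\le CD\to0$. Hence the limit is stationary.
\end{proof}

A convex curve with $\nu_0=\nu_{n+1}$ has $|\omega|=2\pi m$, and consists of $m$ \emph{loops} separated by $m-1$ horizontal segments. For $m=1$ it converges exponentially to a stationary curve, by Corollary \ref{cor:unb}.

\begin{theorem}[Separation of loops]\label{teo:loops}
Let $\Gamma^0$ be convex, with $\nu_0=\nu_{n+1}$ and $m\ge2$ loops. Up to translations, all loops converge to the loop of the same stationary curve. The $\nu_0$-coordinates of the vertices converge, and the $\tau_0$-coordinate $x_j$ of the first vertex of the $j$-th loop satisfies
$$
x_j(t)=\xi_jt^{1/3}+\bar x_j+o(1),\qquad \xi_1<\dots<\xi_m,\qquad \xi_j=-\xi_{m+1-j},
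$$
for some constants $\xi_j,\bar x_j$. In particular, $\Gamma(t)$ converges to a line if $m$ is even, and to a stationary curve with one loop if $m$ is odd.
\end{theorem}

\begin{proof}
{\it Step 1: decay estimates.} Let $\ell_1,\dots,\ell_{m-1}$ be the horizontal lengths, and let $a=\alpha f_0^2\sigma_0$. Then $E=\const+G+\sum a/\ell_j$, where $G$ is the part of the sum in \eqref{EQ} over non-horizontal segments. Their lengths satisfy the constraint $\sum L_i\scp{\tau_i}{\nu_0}=p_{n+1}-p_0$, under which $G$ has a unique minimizer $L^*$. By uniqueness, $L^*$ is the same on all loops. By the Lagrange multiplier rule it satisfies \eqref{len} for some point on the line of $F_0$, so it describes a stationary loop.

Let $\delta$ be the distance from $L^*$ of the vector of non-horizontal lengths, and put
$$
\eps=G-G(L^*)+\sum_j\frac a{\ell_j}\asymp\delta^2+\sum_j\frac1{\ell_j}.
$$
We have $\partial G/\partial L_i=\scp{Q_i-Q}{\nu_i}$, and $Q_0-Q$ is parallel to $\tau_0$, so it contributes only a vector normal to the constraint. As in \eqref{PL}, we deduce $\delta\le C\max|Q_i-Q_0|\le C\sqrt{D\cL}$. If $S_i$ is the $j$-th horizontal segment, then $a/\ell_j^2=\scp{Q_0-Q_i}{\nu_0}\le C\sqrt D$, because only non-horizontal segments change $\scp{Q_i}{\nu_0}$.

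All lengths are bounded below, so $|p'|\le C\sqrt D$, and $\cL\le C\sqrt t$ for $t\ge1$. Therefore $\eps\le C(D\sqrt t+D^{1/4})$, that is, $\eps'\le-c\min\{\eps/\sqrt t,\eps^4\}$. Comparison with a large multiple of $t^{-1/3}$ gives $\eps\le Ct^{-1/3}$. Hence $\int_t^{2t}D\le Ct^{-1/3}$, and summing over dyadic intervals we get $\cL\le Ct^{1/3}$. Consequently
$$
\delta\to0,\qquad \ell_j\asymp t^{1/3},\qquad \int_t^{2t}\delta^2\le C.
$$
By the Cauchy--Schwarz inequality on dyadic intervals, $\delta\sqrt D$ and $\delta/t$ are integrable at infinity. The $\nu_0$-coordinates of the vertices equal $\const+O(\delta)$.

\smallskip
{\it Step 2: positions of the loops.} Summing over the $j$-th loop, define
$$
X_j=\sum_i\frac{L_i^*}{\sigma_i}\scp{\nu_i}{\tau_0}\,p_i,\qquad \rho=\sum_i\frac{L_i^*}{\sigma_i}\scp{\nu_i}{\tau_0}^2>0.
$$
The number $\rho$ does not depend on $j$, and $X_j=\rho x_j+\const+O(\delta)$. Since $\scp{\nu_i}{\tau_0}=-\scp{\tau_i}{\nu_0}$, \eqref{flow} and \eqref{Q} give
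$$
X_j'=\frac a{\ell_{j-1}^2}-\frac a{\ell_j^2}+O(\delta\sqrt D),\qquad \ell_0=\ell_m=+\infty.
$$
Choose constants so that $y_j=X_j/\rho+\const$ satisfies $y_{j+1}-y_j=\ell_j+O(\delta)$. By Step 1, for large $t$,
$$
y'=-\nabla U(y)+r,\qquad U(y)=\frac a\rho\sum_{j=1}^{m-1}\frac1{y_{j+1}-y_j},\qquad \int^\infty|r|<+\infty.
$$
Let $\xi$ be the unique minimizer of $U(\xi)+|\xi|^2/6$ on $\{\xi_1<\dots<\xi_m\}$. Then $\xi_j=-\xi_{m+1-j}$ by uniqueness, and $t^{1/3}\xi$ solves the equation with $r=0$. So $u=y-t^{1/3}\xi$ solves $u'=-A(t)u+r$, where $A(t)$ is an average of Hessians of $U$ at points with gaps $\asymp t^{1/3}$. This symmetric matrix annihilates $(1,\dots,1)$, and is at least $c/t$ on the orthogonal complement. Hence the mean of the entries of $u$ converges, and the orthogonal component of $u$ tends to $0$.
\end{proof}

\section{Counterexamples}\label{sec:ex}

If $\Gamma(t)$ is a flow with parameter $\alpha$, then $r\Gamma(t/r^2)$ is a flow with parameter $r^2\alpha$. So the value of $\alpha$ is irrelevant in what follows.

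\subsection{Square anisotropy}
Let $W=[-1,1]^2$ and $\alpha=1/2$. Then $\mu_i=2c_i^2/L_i^2$, and \eqref{flow} reads
$$
L_ip_i'=-2c_i+\frac{\mu_{i-1}}{\sin\psi_i}+\frac{\mu_{i+1}}{\sin\psi_{i+1}},\qquad\sin\psi_i=\pm1.
$$
We describe a type by its tangents $\tau_0,\dots,\tau_{n+1}$.

\begin{example}[Escape in finite time]\label{ex:bump}
Take the tangents $\be_1,\be_2,\be_1,-\be_2,\be_1$, with $L_1=L_3=H$ and $L_2=L$. The flow is
$$
H'=-\frac2L,\qquad L'=\frac4{HL^2},
$$
so $L^2+4\log H$ is constant. Thus $H$ vanishes at the time
$$
T=\frac12\int_0^{H(0)}\sqrt{L(0)^2+4\log(H(0)/H)}\,dH<+\infty,
$$
while $L\to+\infty$. The curve converges to a line, and Conjecture 1(b) of \cite{BKN} fails.
\end{example}

\begin{example}[Partial escape]\label{ex:partial}
Take the tangents $\be_1,\be_2,\be_1,-\be_2,-\be_1,\be_2$, with $L_3=1$. The half-lines are not parallel. As $\mu_3=2$, the quantities $p_2$, $p_4$, $L_1$, $L_3$ stay constant, and there is no restart. The type is not balanced, so case (b) of Theorem \ref{teo:long} occurs. On the other hand, \eqref{EQ} with $Q=(-1,1)$ bounds $L_4$, and $P_4$ is fixed. Hence $S_1$ goes to infinity, while $S_3$ and $S_4$ stay in a bounded region. Conjecture 2(a) fails, and the maximum in Theorem \ref{teo:long}(b) cannot be replaced by a minimum.
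\end{example}

\begin{example}[A nonstationary limit]\label{ex:degenerate}
Take the tangents $\be_1,\be_2,-\be_1,-\be_2,-\be_1,\be_2,\be_1$. A solution is given by
$$
L_2=L_4=1,\qquad L_1=L_5=v,\qquad L_3=2(v-1),\qquad v'=-2(1-v^{-2}),\qquad v(0)>1,
$$
with $p_1,p_3,p_5$ constant. There is no restart, and $L_3\to0$ as $t\to+\infty$. The limit set is an embedded curve with tangents $\be_1,\be_2,-\be_1,\be_2,\be_1$. Its arcs have amplitude $\pi$, so it is not stationary by Theorem \ref{teo:stat}. Thus Conjecture 2(c) fails, and generalized curves are needed in Theorem \ref{teo:long}(a).
\end{example}

\subsection{Translating breathers}
We use the Hopf bifurcation theorem in the following form \cite{MM}. Consider an analytic family of ODEs with an analytic branch of equilibria, depending on a real parameter $\lambda$. Suppose that at $\lambda_*$ a pair of simple, nonzero, conjugate eigenvalues of the linearization crosses the imaginary axis with nonzero speed, and that the other eigenvalues have negative real part. Then there are nonconstant periodic solutions arbitrarily close to the equilibrium, for parameters arbitrarily close to $\lambda_*$.

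\begin{theorem}[Translating breathers]\label{teo:breather}
There exist a pentagonal Wulff shape, numbers $T,d>0$, and a flow of embedded curves with $\nu_0=-\nu_{n+1}$ and no restarts, such that
$$
\Gamma(t+T)=\Gamma(t)+d\,\be_2\qquad\text{for all }t\ge0,
$$
but the lengths of the segments are not all constant. No family of translates of $\Gamma(t)$ converges to a curve as $t\to+\infty$. In particular, Conjecture 2(b) of \cite{BKN} is false.
\end{theorem}

\begin{proof}
{\it Step 1: the system.} Let $\alpha=2/3$ and $\lambda\in I:=[4/5,\sqrt{2/3})$. Let $W$ be the pentagon with vertices
$$
(-\tfrac32,0),\quad(\tfrac32,0),\quad(\tfrac32,1),\quad(\tfrac12,2),\quad(-\tfrac32,2),
$$
translated by $-3\lambda^2\be_2$. Put $\beta=\frac52-3\lambda^2$ and $\gamma=2-3\lambda^2>0$. Consider the type
$$
(\nu_0,\dots,\nu_6)=\Big(\be_1,\ \tfrac{\be_1+\be_2}{\sqrt2},\ \be_1,\ -\be_2,\ -\be_1,\ \be_2,\ -\be_1\Big).
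$$
This is a U-shaped curve whose lower part is wider than the strip between the half-lines. We have
\begin{gather*}
(\psi_1,\dots,\psi_6)=\big(-\tfrac\pi4,\tfrac\pi4,\tfrac\pi2,\tfrac\pi2,\tfrac\pi2,-\tfrac\pi2\big),\qquad (c_1,\dots,c_5)=(0,1,1,1,0),\\
(\sigma_1,\dots,\sigma_5)=\big(\tfrac\beta{\sqrt2},\tfrac32,3\lambda^2,\tfrac32,\gamma\big),\qquad (f_2,f_3,f_4)=(1,3,2),\qquad (a_2,a_3,a_4)=(1,18\lambda^2,4).
\end{gather*}
Write $(L_1,\dots,L_5)=(\sqrt2\,r,v,u,z,l)$. By \eqref{M},
$$
r=p_2-p_0,\qquad l=p_4-p_6,\qquad v=\sqrt2p_1-p_2+p_3,\qquad z=p_3+p_5,\qquad u=w+r+l,
$$
where $w=p_0+p_6$ is the width of the strip. We choose $w=9\lambda-\frac9{2\lambda}$. Since $w>0$, the curve is embedded. The upward velocity of $S_3$ is
$$
U:=-p_3'=\frac{3\lambda^2}u\Big(3-\frac1{v^2}-\frac4{z^2}\Big),
$$
and \eqref{flow} gives the closed system
\begin{equation}\label{sys}
\begin{aligned}
r'&=\frac3{2v}\Big(\frac{18\lambda^2}{u^2}-\frac1{v^2}-1\Big),&\qquad l'&=\frac3{2z}\Big(\frac{18\lambda^2}{u^2}-2\Big),\\
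v'&=\frac\beta{rv^2}-U-r',& z'&=\frac{4\gamma}{lz^2}-U.
\end{aligned}
\end{equation}
It has the equilibrium $(r,l,v,z)=(\beta/\lambda,\gamma/\lambda,1,2)$, where $u=3\lambda$ and $U=\lambda$. This is a translating solution with speed $\lambda$.

\smallskip
{\it Step 2: linearization.} Put $h=\lambda^2/\beta$, $k=\lambda^2/\gamma$ and $\zeta=6\lambda+3/\lambda$. The Jacobian of \eqref{sys} at the equilibrium is
$$
\begin{pmatrix}
-\frac2\lambda&-\frac2\lambda&3&0\\[2pt]
-\frac1\lambda&-\frac1\lambda&0&0\\[2pt]
\frac13+\frac2\lambda-h&\frac13+\frac2\lambda&-4\lambda-3&-\lambda\\[2pt]
\frac13&\frac13-k&-2\lambda&-2\lambda
\end{pmatrix}.
$$
Its characteristic polynomial is $\chi(s)=s^4+A_1s^3+A_2s^2+A_3s+A_4$, with
$$
A_1=3+\zeta,\qquad A_2=17+\zeta+3h+6\lambda^2,\qquad A_3=6+17\lambda+\zeta h,\qquad A_4=6h+3k.
$$
Setting $\Omega=A_3/A_1$ and $\Phi=A_4-\Omega(A_2-\Omega)$, we can write
\begin{equation}\label{chi}
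\chi(s)=(s^2+\Omega)(s^2+A_1s+A_2-\Omega)+\Phi.
\end{equation}

{\it Step 3: crossing of the imaginary axis.} In this step, primes denote derivatives in $\lambda$. On $I$ we have
$$
8.55\le\zeta<8.58,\qquad 0<\zeta'\le\tfrac32,\qquad 1<h<\tfrac43,\qquad 0<h'=\frac{5\lambda}{\beta^2}<17,\qquad k'=\frac{4\lambda}{\gamma^2}\ge500.
$$
It follows that $11<A_1<12$, $32<A_2<34$, $28<A_3<32$ and $2<\Omega<3$. Moreover $A_1'>0$, $A_2'<63$, $A_3'<165$, $\Omega'<15$ and $A_4'\ge1500$. Hence
$$
\Phi'=A_4'-\Omega A_2'-\Omega'(A_2-2\Omega)>1500-3\cdot63-15\cdot34>0.
$$
At $\lambda=4/5$ we have $k=8$, so $\Phi<32-2\cdot29<0$. As $\lambda\nearrow\sqrt{2/3}$, both $k$ and $\Phi$ tend to $+\infty$. Thus $\Phi(\lambda_*)=0$ for some $\lambda_*$ in the interior of $I$.

By \eqref{chi}, at $\lambda_*$ the eigenvalues are $\pm\mathrm i\sqrt\Omega$ and two numbers with negative real part. Differentiating \eqref{chi} along the root $s(\lambda)$ through $\mathrm i\sqrt\Omega$ gives
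$$
\operatorname{Re}s'(\lambda_*)=\frac{A_1\Phi'}{2\big((A_2-2\Omega)^2+A_1^2\Omega\big)}>0.
$$

{\it Step 4: conclusion.} By Hopf's theorem, for some $\lambda\in I$ the system \eqref{sys} has a nonconstant periodic solution, of period $T$, along which all lengths and $U$ are positive. Integrating $p_3'=-U$, we obtain a flow with $\Gamma(t+T)=\Gamma(t)+d\be_2$, where $d=\int_0^TU>0$.

Fix $t_0$. A convergent sequence of translates of $\Gamma(t_0+jT)$, $j\in\mathbb N$, has as its limit a translate of $\Gamma(t_0)$, two distinct parallel lines, or the empty set. The curves $\Gamma(t_0)$ are not all translates of one another, and the last assertions follow.
\end{proof}

\section{Final remarks}\label{sec:final}

Theorem \ref{teo:long} decides when the vertices converge, but it does not describe the shape of the curve in case (b). By Theorem \ref{teo:breather}, self-similar solutions cannot suffice for such a description. The following questions are not settled here.
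\begin{itemize}
\item If $\nu_0=\nu_{n+1}$, does every flow converge to a stationary \emph{generalized} curve? We have proved this in case (a) of Theorem \ref{teo:long} and for convex curves. In general we have only the subsequential statement of Proposition \ref{prop:sub}.
\item Do breathers exist for centrally symmetric Wulff shapes, or among convex curves?
\item If the half-lines are not parallel and $E\to-\infty$, does $\Gamma(t)/\sqrt t$ converge to an expanding solution of the crystalline curvature flow?
\end{itemize}

\end{document}
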